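\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\CAT}{CAT}
\def\phi{\varphi}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Escape of mass and pressure]{Escape of mass and pressure beyond pinched negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly how the measure theoretic pressure of a geodesic flow fails to be upper semicontinuous when mass escapes: the defect is the lost mass times the pressure at infinity. This holds for uniformly continuous potentials of finite pressure on non-elementary quotients of proper $\CAT(-1)$ spaces, which answers a question of Gou\"ezel, Schapira and Tapie going back to a conjecture of Velozo. It can fail for bounded continuous potentials. For the entropy, it holds on all rank one quotients of proper $\CAT(0)$ spaces with finite entropy. With a topological pressure at infinity, the upper bound extends to all quotients of proper $\CAT(0)$ spaces, and to smooth flows on manifolds whose curvature has any sign, provided that the curvature and the vector field have bounded derivatives of all orders.
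\end{abstract}

\maketitle

\section{Introduction}

By the work of Yomdin \cite{Yom} and Newhouse \cite{New}, the entropy of a smooth flow on a compact manifold is an upper semicontinuous function of the invariant measure. On a noncompact space a sequence of invariant probability measures can lose mass, and the lost mass can take entropy with it. Einsiedler, Kadyrov and Pohl \cite{EKP} quantified this for lattices in rank one Lie groups. Riquelme and Velozo \cite[Theorem 1.1]{RV} then treated geodesic flows on geometrically finite manifolds with pinched negative curvature and bounded derivatives of the curvature. They proved that if $\mu_j\to\mu$ vaguely, that is, against compactly supported continuous functions, then
\begin{equation}\label{eq:RV}
\limsup_{j\to\infty}h_{\mu_j}(g)\le h_\mu(g)+(1-\|\mu\|)\,\overline\delta_{\cP},
\end{equation}
where $\overline\delta_\cP$ is the largest critical exponent of a parabolic subgroup. Here and throughout, entropy is homogeneous in the measure: $h_\mu(g)$ means $\|\mu\|h_{\mu/\|\mu\|}(g)$, and is $0$ for $\mu=0$.

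To describe later work we need some notation. Given a continuous potential $F$, let $\M_F$ be the set of flow invariant measures $\mu$ of mass $\|\mu\|\le1$ for which $F^-=\max(-F,0)$ is integrable. Put $P(F,\mu)=h_\mu(g)+\int F\,d\mu$. The \emph{pressure} and the \emph{pressure at infinity} are
$$P(F)=\sup_\nu P(F,\nu),\qquad P_\infty(F)=\sup_{\nu_j\to0}\limsup_{j\to\infty}P(F,\nu_j),$$
where $\nu$ and $\nu_j$ are probability measures in $\M_F$, and $\sup\emptyset=-\infty$.

Velozo \cite{V2} extended \eqref{eq:RV} to all non-elementary manifolds of pinched negative curvature, with the constant $P_\infty(0)$. His result covers potentials vanishing at infinity, and he notes that his strategy also applies to rank one manifolds. See \cite{V1} for manifolds of bounded curvature without focal points, and for visibility manifolds of finite volume. For general H\"older potentials, in pinched negative curvature with bounded derivative, Gou\"ezel, Schapira and Tapie \cite[Theorem 1.3]{GST} proved
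$$\limsup_{j\to\infty} P(F,\mu_j)\le\|\mu\|P(F)+(1-\|\mu\|)P_\infty(F).$$
This bound sees only the mass of $\mu$. They ask, referring to \cite[Conjecture 5.5]{V2}, whether $\|\mu\|P(F)$ can be replaced by $P(F,\mu)$. Analogues for countable Markov shifts and their suspensions are known \cite{ITV,V3,IJV}. Recently, Climenhaga, Thompson and Wang \cite{CTW} and Liu and Liu \cite{LL} removed the pinching assumption from the variational principle and from the theory of equilibrium measures. The first paper treats negative curvature and $\CAT(-1)$ spaces, and the second treats $F=0$ on rank one manifolds.

Our first result answers the question, and needs no pinching or smoothness. For a proper $\CAT(0)$ space $X$, let $GX$ be the space of parametrized geodesic lines; it is $T^1X$ when $X$ is a manifold. We say that a discrete group $\Gamma$ of isometries has \emph{rank one} if some element has an axis which bounds no flat half-plane, and $\Gamma$ fixes neither endpoint of this axis. Torsion is allowed. We use the convention $0\cdot(-\infty)=0$.

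\begin{theorem}\label{thm:main}
Let $X$ be a proper $\CAT(0)$ space, $\Gamma$ a discrete group of isometries, and $F$ a continuous potential on $\Gamma\backslash GX$ with $P(F)<\infty$. Assume that
\begin{enumerate}
\item[(a)] $X$ is $\CAT(-1)$, $\Gamma$ is non-elementary and $F$ is uniformly continuous; or, more generally,
\item[(b)] $\Gamma$ has rank one and $F$ is tempered (Definition \ref{def:tempered}), for instance $F=0$.
\end{enumerate}
If probability measures $\mu_j\in\M_F$ converge vaguely to $\mu\in\M_F$, then
\begin{equation}\label{eq:main}
\limsup_{j\to\infty}P(F,\mu_j)\le P(F,\mu)+(1-\|\mu\|)P_\infty(F).
\end{equation}
If $P_\infty(F)>-\infty$, then for every $\mu\in\M_F$ some such sequence gives equality.
\end{theorem}

The potential may be unbounded. Uniform continuity cannot be dropped from (a): in Section \ref{sec:final} we give a bounded continuous potential on a hyperbolic surface of finite area for which \eqref{eq:main} fails.

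Potentials which do not vanish at infinity can distinguish the cusps from each other. This improves \eqref{eq:RV} in its original setting. In constant curvature, entropy bounds depending on the ranks of the individual cusps were given by Mor \cite{Mor}.

\begin{corollary}\label{cor:cusps}
Let $M$ be a non-elementary geometrically finite manifold of pinched negative curvature, and let $\cP_1,\dots,\cP_q$ be the maximal parabolic groups of its cusps. Suppose that invariant probability measures $\mu_j$ converge vaguely to $\mu$ and lose the mass $m_i$ through the $i$-th cusp, so that $\sum_im_i=1-\|\mu\|$. Then
$$\limsup_{j\to\infty}h_{\mu_j}(g)\le h_\mu(g)+\sum_{i=1}^qm_i\,\delta_{\cP_i}.$$
\end{corollary}

Our second result is that an inequality of this form needs no hyperbolicity. Let $\delta(F)$ be the weighted growth rate of the orbit segments which begin and end in a compact set, as defined in Section \ref{sec:tame}. The \emph{topological pressure at infinity} is
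$$\delta_\infty(F)=\inf\{\delta(F-\phi):\phi\text{ continuous with compact support}\}.$$
We call a tensor field \emph{$C^\infty$-bounded} if it and each of its covariant derivatives are bounded.

\begin{theorem}\label{thm:general}
Let $(g_t)$ be either
\begin{enumerate}
\item[(a)] the geodesic flow on $\Gamma\backslash GX$, for any proper $\CAT(0)$ space $X$ and any discrete group of isometries $\Gamma$; or
\item[(b)] the flow of a $C^\infty$-bounded vector field on a complete connected Riemannian manifold with $C^\infty$-bounded curvature tensor.
\end{enumerate}
Let $F$ be continuous with $\delta(F)<\infty$, which in case (b) holds whenever $F$ is bounded above. If probability measures $\mu_j\in\M_F$ converge vaguely to $\mu\in\M_F$, then
$$\limsup_{j\to\infty}P(F,\mu_j)\le P(F,\mu)+(1-\|\mu\|)\delta_\infty(F).$$
\end{theorem}

Case (b) is a noncompact version of Newhouse's theorem, with no lower bound on the injectivity radius. It includes every one-parameter flow on the quotient of a connected Lie group by a discrete subgroup. For geodesic flows it gives an explicit bound with no assumption on the sign of the curvature.

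\begin{corollary}\label{cor:curv}
Let $M$ be a complete connected noncompact Riemannian manifold of dimension at least $2$ with $C^\infty$-bounded curvature tensor. Define $\kappa_\infty\ge0$ by $\kappa_\infty^2=\limsup_{x\to\infty}\max|\mathrm{sec}_x|$. If invariant probability measures $\mu_j$ on $T^1M$ converge vaguely to $\mu$, then
$$\limsup_{j\to\infty}h_{\mu_j}(g)\le h_\mu(g)+(1-\|\mu\|)(2\dim M-1)\kappa_\infty.$$
In particular, if the curvature tends to zero at infinity, then the entropy is vaguely upper semicontinuous, and a measure of maximal entropy exists as soon as $P(0)>0$.
\end{corollary}

The proof has two steps. We first prove the inequality with the full pressure in place of the pressure at infinity. As in \cite{EKP,RV,V2}, we cut orbits at their returns to a compact set and use Katok's entropy inequality. We encode the immediate returns with a code that is nearly optimal for the limit measure $\mu$, and all other returns with a code built from partition sums. The resulting estimate is linear in $\mu_j$, so no approximation by ergodic measures is needed. We then subtract a compactly supported function from $F$. In the limit this changes $P(F,\mu_j)$ and $P(F,\mu)$ by the same amount, while it lowers the full pressure towards the pressure at infinity. That such perturbations detect the pressure at infinity is an idea from \cite[Theorem 1.4]{RV}; see also \cite{GST}.

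Section \ref{sec:prelim} contains the definitions and the standard facts we use. The codes are constructed in Section \ref{sec:tech}, and Section \ref{sec:escape} derives an abstract inequality which includes Theorem \ref{thm:general}(a). Theorem \ref{thm:main} and Corollary \ref{cor:cusps} are proved in Section \ref{sec:infinity}, and smooth flows are treated in Section \ref{sec:smooth}. Section \ref{sec:final} discusses equilibrium measures and the necessity of the hypotheses.

\section{Preliminaries}\label{sec:prelim}

Let $(g_t)$ be a continuous flow on a proper metric space $(Y,d)$. Potentials are always continuous, $\N=\{1,2,\dots\}$, and $B(x,R)$ denotes a closed ball. For a potential $F$ and a compact set $K$ we write
$$S_tF(y)=\int_0^tF(g_sy)\,ds,\qquad K_n=K\cap g_{-n}K.$$

\subsection{Entropy}
With our convention, the entropy of a sum or an integral of invariant measures is the sum or the integral of their entropies. Let $N\in\N$, let $\nu\in\M_F$, and let $\nu'\le\nu$ be a $g_N$-invariant measure. Then $\overline{\nu'}=\frac1N\int_0^N(g_t)_*\nu'\,dt$ is flow invariant and $\overline{\nu'}\le\nu$. All the measures $(g_t)_*\nu'$ have the same entropy under $g_N$, so
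\begin{equation}\label{eq:average}
h_{\nu'}(g_N)+\int S_NF\,d\nu'=N\,P(F,\overline{\nu'}).
\end{equation}
Given a compact set $K$ and $N\in\N$, put
$$\widehat K=\bigcup_{i\in\Z}g_{iN}K,\qquad r(y)=\min\{n\in N\N:g_ny\in K\}\quad(y\in K).$$
Both depend on $N$, and $r=N$ exactly on $K_N$. For $\nu\in\M_F$ the function $r$ is finite almost everywhere on $K$. Kac's formula, applied to the positive and negative parts of $F$, gives
\begin{equation}\label{eq:kac}
\int_KS_{r(y)}F(y)\,d\nu(y)=\int_{\widehat K}S_NF\,d\nu.
\end{equation}

We use the half of Katok's entropy formula \cite{Kat} that holds without compactness; see \cite[Theorem 2.2]{RV}.

\begin{theorem}[Katok]\label{thm:katok}
Let $\nu$ be an ergodic probability measure for a continuous map $T:Y\to Y$, and let $0<a<1$. Let $\mathcal N(k,\rho)$ be the least number of sets $W$, with $\diam T^iW\le\rho$ for $0\le i<k$, needed to cover a set of measure greater than $a$. Then $h_\nu(T)\le\lim_{\rho\to0}\liminf_{k\to\infty}\frac1k\log\mathcal N(k,\rho)$.
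\end{theorem}

\subsection{Distances between orbit segments}\label{sec:tame}
The usual Bowen distances may fail to separate two geodesics that wind differently around a cusp. Following the idea of coherent metrics in \cite{CTW}, we allow other distances. Our axioms are different from theirs.

\begin{definition}
Let $(d_n)_{n\in\N}$ be distances on $Y$, each continuous on $Y\times Y$. We call $(d_n)$ \emph{tame} if the following hold for every compact set $K$.
\begin{enumerate}
\item[(T1)] There are $\eps_K>0$ and $C_K\ge1$ with this property. Let $0<\eps\le\eps_K$, let $0=t_0<\dots<t_q=n$ be integers, let $n_i=t_i-t_{i-1}$, and let $a_i\in K_{n_i}$. Then the set
$$\{y:\ g_{t_{i-1}}y\in K_{n_i}\text{ and }d_{n_i}(g_{t_{i-1}}y,a_i)<\eps\text{ for }1\le i\le q\}$$
is covered by at most $C_K^q$ sets of $d_n$-diameter at most $2\eps$.
\item[(T2)] For every $\eta>0$ there is $\eps>0$ such that, for every $\rho>0$, there is $C$ with this property. For all $n$, every subset of $K_n$ of $d_n$-diameter at most $2\eps$ is covered by at most $Ce^{\eta n}$ sets $W$ with $\diam g_iW\le\rho$ for $i=0,\dots,n$.
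\end{enumerate}
\end{definition}

Passing to closures, we may take all these covering sets to be Borel. A subset of $K_n$ is \emph{$\eps$-separated} if its points are at mutual $d_n$-distance at least $\eps$; such a set is finite. Let $Z_n(F,K,\eps)$ be the supremum of $\sum_{y\in E}e^{S_nF(y)}$ over the $\eps$-separated sets $E\subset K_n$, and put
$$\delta_K(F)=\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n\log Z_n(F,K,\eps),\qquad\delta(F)=\sup_K\delta_K(F).$$
This is the Gurevich--Sarig pressure of \cite{CTW}, taken along integer times. It is monotone in $F$, and $\delta(F+s)=\delta(F)+s$ for constants $s$.

\subsection{Geodesic flow on nonpositively curved spaces}
Let $X$ be a proper $\CAT(0)$ space with a base point $o$, and let $\Gamma$ be a discrete group of isometries. The geodesic flow on $GX$ is $g_tc=c(\cdot+t)$. We use the distance
$$\tilde d(c,c')=\sup_{t\in\R}e^{-|t|}d(c(t),c'(t)),$$
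which lies between $d(c(0),c'(0))$ and $d(c(0),c'(0))+1$. The space $GX$ is proper and $\Gamma$ acts properly on it, so $Y=\Gamma\backslash GX$ is proper for the quotient distance. We identify potentials on $Y$ with their lifts. The H\"older potentials of \cite{GST} are uniformly continuous for this distance. Put $\varrho(\Gamma c)=d(c(0),\Gamma o)$. The sets $K(R)=\{\varrho\le R\}$ are compact and exhaust $Y$.

The function $t\mapsto\tilde d(g_tc,g_tc')$ is a supremum of convex functions, hence convex. Thus
$$\tilde d_n(c,c'):=\max_{0\le t\le n}\tilde d(g_tc,g_tc')=\max\{\tilde d(c,c'),\tilde d(g_nc,g_nc')\}.$$
Let $d_n(y,y')$ be the minimum of $\tilde d_n$ over lifts of $y$ and $y'$. It is a distance, and $d\le d_n\le e^nd$. If a compact set $\widetilde K\subset GX$ is covered by $J$ sets of diameter at most $\rho$, then for all $n\in\N$ and $\gamma\in\Gamma$,
\begin{equation}\label{eq:convex}
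\widetilde K\cap g_{-n}\gamma\widetilde K\ \text{ is covered by $J^2$ sets of $\tilde d_n$-diameter at most }\rho.
\end{equation}

\begin{lemma}\label{lem:cat0}
The sequence $(d_n)$ is tame.
\end{lemma}
\begin{proof}
Let $\widetilde K$ be a compact set projecting onto $K$. Take $\eps_K=1$ and $C_K=\#\{\gamma:\tilde d(\widetilde K,\gamma\widetilde K)\le4\}$. Lift each $a_i$ to $\tilde a_i\in\widetilde K$. For $y$ in the set of (T1), choose a lift $c$ and elements $\gamma_1=1,\gamma_2,\dots,\gamma_q$ with $\tilde d_{n_i}(g_{t_{i-1}}c,\gamma_i\tilde a_i)<\eps$. Then $\tilde d(\gamma_{i+1}\tilde a_{i+1},\gamma_ig_{n_i}\tilde a_i)<2$, so given $\gamma_i$ there are at most $C_K$ possibilities for $\gamma_{i+1}$. Two points with the same sequence $(\gamma_i)$ are at $d_n$-distance less than $2\eps$. This proves (T1).

A subset of $K_n$ of $d_n$-diameter at most $2$ lifts into $\widetilde K'\cap g_{-n}\gamma\widetilde K'$ for some $\gamma$, where $\widetilde K'$ is the closed $2$-neighbourhood of $\widetilde K$. So (T2) follows from \eqref{eq:convex}, with $\eps=1$.
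\end{proof}

\begin{definition}\label{def:tempered}
A potential $F$ is \emph{tempered} if for all $R,\eta>0$ there is $C$ such that
$$|S_nF(c)-S_nF(c')|\le\eta n+C$$
whenever $n\in\N$, $\gamma\in\Gamma$, $c(0),c'(0)\in B(o,R)$ and $c(n),c'(n)\in B(\gamma o,R)$.
\end{definition}

This does not depend on the choice of $o$.

\begin{lemma}\label{lem:tempered}
If $X$ is $\CAT(-a^2)$ for some $a>0$, then every uniformly continuous potential is tempered.
\end{lemma}
\begin{proof}
Choose $\eps$ such that $F$ varies by at most $\eta$ between points at distance at most $\eps$. Let $c,c'$ be as in the definition. By comparison with the hyperbolic plane, for $n\ge2T$ the points $c(T)$ and $c(n-T)$ are within $O_R(e^{-aT})$ of $c'([0,n])$. By convexity, $c$ and a time shift of $c'$ are that close on all of $[T,n-T]$. Hence there is $T_0=T_0(R,\eps)$ such that, if $n\ge2T_0$, then for some $|s|\le T_0$ we have $\tilde d(g_tc,g_{t+s}c')\le\eps$ for $T_0\le t\le n-T_0$. The rest of each segment has length at most $2T_0$ and projects into $K(R+2T_0)$, where $F$ is bounded. The same is true of the whole segments if $n<2T_0$.
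\end{proof}

A non-elementary discrete group of isometries of a proper $\CAT(-1)$ space has rank one. So case (a) of Theorem \ref{thm:main} is contained in case (b). The facts we need about rank one isometries are \cite[Lemmas III.3.1 and III.3.3]{Bal}. We write $\overline X$ for the visual compactification.

\begin{theorem}[Ballmann]\label{thm:ballmann}
Let $\sigma$ be an axis of an isometry $\gamma_0$, oriented in the direction of translation, which bounds no flat half-plane.
\begin{enumerate}
\item[(1)] There are $D>0$ and neighbourhoods $U^\pm$ of $\sigma(\pm\infty)$ in $\overline X$ such that every geodesic from $U^-$ to $U^+$ meets $B(\sigma(0),D)$.
\item[(2)] For every $\xi\in\overline X\setminus\{\sigma(\mp\infty)\}$ we have $\gamma_0^{\pm k}\xi\to\sigma(\pm\infty)$ as $k\to\infty$.
\end{enumerate}
\end{theorem}

\section{Some technical results}\label{sec:tech}

In this section and the next, $(g_t)$ is any continuous flow on a proper metric space with a tame sequence $(d_n)$, and $K$ is a compact set.

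\begin{definition}
A \emph{code} for $(K,N)$ is a countable family of triples $(n_i,a_i,\ell_i)$, with $n_i\in N\N$, $a_i\in K_{n_i}$ and $\ell_i\in\R$, whose \emph{weight} $\sum_ie^{-\ell_i}$ is at most $1$. Its \emph{$\eps$-cost} is the Borel function
$$\ell(y)=\min\{\ell_i:\ n_i=r(y),\ d_{n_i}(y,a_i)<\eps\}\in[0,\infty],\qquad y\in K.$$
\end{definition}

Here $\min\emptyset=\infty$. Only finitely many $\ell_i$ lie below any given bound, so the minimum exists. When $\ell(y)<\infty$, the first index which realizes it is the \emph{label} of $y$.

\begin{lemma}\label{lem:long}
Let $s>\delta_K(F)$ be real and let $\eps>0$. For every large $N$ there is a code for $(K,N)$ of weight at most $1/2$ whose $\eps$-cost satisfies $\ell(y)\le S_{r(y)}(s-F)(y)$ whenever $r(y)<\infty$.
\end{lemma}
\begin{proof}
Choose a point of $K_n$ at which $S_nF$ is maximal, remove the open $d_n$-ball of radius $\eps$ around it, and repeat on the remaining compact set until nothing is left. This produces an $\eps$-separated set $E_n$ such that every $y\in K_n$ has some $a\in E_n$ with $d_n(y,a)<\eps$ and $S_nF(y)\le S_nF(a)$. Take the triples $(n,a,sn-S_nF(a))$ for $n\in N\N$ and $a\in E_n$. Their weight is at most $\sum_{n\ge N}e^{-sn}Z_n(F,K,\eps)$, which tends to $0$ as $N\to\infty$.
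\end{proof}

The next lemma bounds the entropy by the mean cost of any code. It is important that $\eps$ and $C_K$ do not depend on $N$.

\begin{lemma}\label{lem:upper}
For every $\eta>0$ there is $\eps\in(0,\eps_K]$ such that, for every $N$, every code for $(K,N)$ with $\eps$-cost $\ell$, and every invariant probability measure $\nu$,
$$h_{\nu|_{\widehat K}}(g_N)\le\int_K\ell\,d\nu+\nu(\widehat K)(\log C_K+\eta N).$$
\end{lemma}
\begin{proof}
Take $\eps\le\eps_K$ as in (T2) and write $T=g_N$. Almost every $T$-ergodic component $\lambda$ of $\nu|_{\widehat K}$ has $\lambda(K)>0$. It is enough to show that such a component satisfies
$$h_\lambda(T)\le I+\eta N,\qquad\text{where }I=\int_K(\ell+\log C_K)\,d\lambda.$$
We may assume that $I<\infty$. Fix $\theta>0$ and let $A_k$ be the set of $y\in K_{kN}$ with
$$\sum_{0\le i<k,\ T^iy\in K}\big(\ell(T^iy)+\log C_K\big)\le k(I+\theta).$$
By ergodicity the Ces\`aro means of $\lambda(K_{kN})$ tend to $\lambda(K)^2$. Together with Birkhoff's theorem, this gives $\lambda(A_k)>\lambda(K)^2/2$ for infinitely many $k$.

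To $y\in A_k$ associate the word $(i_1,\dots,i_q)$ of labels of those points among $y,Ty,\dots,T^{k-1}y$ that lie in $K$. Then $1\le q\le k$, $n_{i_1}+\dots+n_{i_q}=kN$, and
$$C_K^q\le e^{k(I+\theta)}e^{-\ell_{i_1}}\cdots e^{-\ell_{i_q}}.$$
By (T1), the points with a given word are covered by at most $C_K^q$ sets of $d_{kN}$-diameter at most $2\eps$. Summing over the words and using $\sum_ie^{-\ell_i}\le1$, we cover $A_k$ by at most $ke^{k(I+\theta)}$ such sets. Now (T2) and Theorem \ref{thm:katok} give $h_\lambda(T)\le I+\theta+\eta N$. Let $\theta\to0$.
\end{proof}

\begin{corollary}\label{cor:half}
For every potential $F$ we have $P(F)\le\delta(F)$.
\end{corollary}
\begin{proof}
Let $s>\delta(F)$ be real. By ergodic decomposition it is enough to bound $P(F,\nu)$ for a probability measure $\nu\in\M_F$ which is ergodic for the flow. Choose $K$ with $\nu(K)>0$ and let $\eta>0$. For large $N$, Lemmas \ref{lem:long} and \ref{lem:upper} and \eqref{eq:kac} give
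$$h_{\nu|_{\widehat K}}(g_N)\le\int_{\widehat K}S_N(s-F)\,d\nu+\nu(\widehat K)(\log C_K+\eta N).$$
The integral is less than $+\infty$ because $F^-$ is integrable, so all terms are finite. By ergodicity, the flow average of $\nu|_{\widehat K}$ is $\nu(\widehat K)\nu$. Hence \eqref{eq:average} gives $P(F,\nu)\le s+\eta+N^{-1}\log C_K$. Let $N\to\infty$ and $\eta\to0$.
\end{proof}

We now construct a code for the immediate returns which is nearly optimal for one given measure.

\begin{lemma}\label{lem:short}
Suppose that $\delta_K(F)<\infty$. Let $\mu\in\M_F$, $0<\eps\le\eps_K$ and $\eta>0$. For infinitely many $N$ there is a code for $(K,N)$ of weight at most $1/2$ whose $\eps$-cost $\ell'$ is bounded and upper semicontinuous on $K_N$ and satisfies
$$\int_{K_N}\ell'\,d\mu\le N(h_\mu(g)+\eta).$$
\end{lemma}
\begin{proof}
Every cost is upper semicontinuous on $K_N$, since $r=N$ there and the conditions $d_N(y,a_i)<\eps$ are open. Cover $K_N$ by finitely many open $d_N$-balls of radius $\eps$ with centres $z_1,\dots,z_J\in K_N$. We include the triples $(N,z_i,\log4J)$ in the code. They have weight at most $1/4$ and make the cost bounded on $K_N$. This settles the case $\mu=0$. Otherwise put $\bar\mu=\mu/\|\mu\|$.

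Fix a real $s>\delta_K(F)$. Choose $m$ so large that $\log C_K<\eta m$ and that Lemma \ref{lem:long} provides a code $(n_i,a_i,\ell_i)$ for $(K,m)$ at scale $\eps/3$. Its cost is $\bar\mu$-integrable on $K$, by \eqref{eq:kac} applied to $|s|+F^-$. Let $\xi$ be the partition of $Y$ into the sets of points with a given label and the set of all remaining points. Since $-p\log p\le p\ell_i+e^{-\ell_i}$ for $0\le p\le1$, we have $H_{\bar\mu}(\xi)<\infty$. Therefore $\xi^k=\bigvee_{i=0}^{k-1}g_{-im}\xi$ satisfies
\begin{equation}\label{eq:rate}
\lim_{k\to\infty}\tfrac1kH_{\bar\mu}(\xi^k)\le m\,h_{\bar\mu}(g).
\end{equation}

Let $N=km$ and $y\in K_N$. Whenever $g_{im}y\in K$ with $0\le i<k$, this point has finite return time and so has a label. Thus the atom of $\xi^k$ containing $y$ determines all these visits and their labels. By (T1), the intersection of each atom with $K_N$ splits into at most $C_K^k$ Borel sets of $d_N$-diameter at most $2\eps/3$. Let $\zeta$ be the collection of all these sets that have positive measure. Counting its part outside $K_N$, each atom has been cut into at most $2C_K^k$ pieces, so
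$$-\sum_{W\in\zeta}\bar\mu(W)\log\bar\mu(W)\le H_{\bar\mu}(\xi^k)+k\log C_K+\log2.$$
For each $W\in\zeta$ choose $a_W\in W$ and add the triple $(N,a_W,\log(4/\bar\mu(W)))$ to the code. The total weight is at most $1/2$, and $\ell'\le\log(4/\bar\mu(W))$ on $W$. Hence
$$\int_{K_N}\ell'\,d\mu\le\|\mu\|\big(H_{\bar\mu}(\xi^k)+k\log C_K+\log8\big).$$
By \eqref{eq:rate} and the choice of $m$, this is at most $N(h_\mu(g)+\eta)$ for all large $k$.
\end{proof}

\section{Escape of mass}\label{sec:escape}

For $\mu\in\M_F$ and $a\ge0$ put
$$\omega_\mu(F,a)=\sup\Big\{\int_BF^-\,d\mu:\ \mu(B)\le a\Big\}.$$
This is nonincreasing in $F$, and tends to $0$ as $a\to0$. The main estimate involves only one compact set, which will matter in Section \ref{sec:infinity}.

\begin{proposition}\label{prop:main}
Let probability measures $\mu_j\in\M_F$ converge vaguely to $\mu\in\M_F$. Let $K$ be compact with $\mu(\partial K)=0$, and let $s>\max\{P(F),\delta_K(F)\}$ be real. Then
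$$\limsup_{j\to\infty}P(F,\mu_j)\le P(F,\mu)+(1-\|\mu\|)s+\omega_\mu\big(F-s,\,2\mu(Y\setminus K)\big).$$
\end{proposition}
\begin{proof}
Replacing $F$ by $F-s$, we may assume that $s=0$. Since $P(F)<\infty$, every measure in $\M_F$ has finite entropy and integrates $|F|$.

Fix $\eta>0$ and take $\eps$ from Lemma \ref{lem:upper}. Take $N$ for which both Lemma \ref{lem:long} and Lemma \ref{lem:short} apply; it can be arbitrarily large. The union of the two codes is a code. Its $\eps$-cost is at most $\ell'$ on $K_N$, and at most $-S_rF$ at the returning points of $K\setminus K_N$. For $\nu=\mu_j$, Lemma \ref{lem:upper} and \eqref{eq:kac} give
\begin{align*}
h_{\nu|_{\widehat K}}(g_N)&\le\int_{K_N}\ell'\,d\nu-\int_{K\setminus K_N}S_rF\,d\nu+\log C_K+\eta N,\\
\int_{\widehat K}S_NF\,d\nu&=\int_{K_N}S_NF\,d\nu+\int_{K\setminus K_N}S_rF\,d\nu.
\end{align*}
For the remaining part $\nu'=\nu|_{Y\setminus\widehat K}$, formula \eqref{eq:average} and $P(F)<0$ give
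$$h_{\nu'}(g_N)+\int S_NF\,d\nu'\le0.$$
When we add these three relations the long returns cancel, and we get
\begin{equation}\label{eq:key}
N\,P(F,\mu_j)\le\int_{K_N}(\ell'+S_NF)\,d\mu_j+\log C_K+\eta N.
\end{equation}

The functions $\mathbf 1_{K_N}\ell'$ and $\mathbf 1_{K_N}S_NF$ are bounded and compactly supported. The first is upper semicontinuous on $Y$. The second is continuous $\mu$-almost everywhere, because $\partial K_N\subset\partial K\cup g_{-N}\partial K$. So we may pass to the limit in \eqref{eq:key}, and Lemma \ref{lem:short} gives
$$\limsup_{j\to\infty}P(F,\mu_j)\le h_\mu(g)+\frac1N\int_{K_N}S_NF\,d\mu+\frac{\log C_K}N+2\eta.$$
Each set $g_t(Y\setminus K_N)$ has $\mu$-measure at most $2\mu(Y\setminus K)$. Hence
\begin{align*}
\frac1N\int_{K_N}S_NF\,d\mu&=\int F\,d\mu-\frac1N\int_0^N\int_{g_t(Y\setminus K_N)}F\,d\mu\,dt\\
&\le\int F\,d\mu+\omega_\mu\big(F,2\mu(Y\setminus K)\big).
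\end{align*}
Let $N\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{theorem}\label{thm:abstract}
Let $(d_n)$ be tame and $\delta(F)<\infty$. If probability measures $\mu_j\in\M_F$ converge vaguely to $\mu\in\M_F$, then
$$\limsup_{j\to\infty}P(F,\mu_j)\le P(F,\mu)+(1-\|\mu\|)\delta_\infty(F).$$
\end{theorem}
\begin{proof}
Let $\phi$ be continuous with compact support, and let $s>\delta(F-\phi)$ be real. By Corollary \ref{cor:half}, also $s>P(F-\phi)$. Apply Proposition \ref{prop:main} to $F-\phi$ and to closed balls with $\mu$-null boundary which exhaust $Y$. The last term tends to $0$, so
$$\limsup_{j\to\infty}P(F-\phi,\mu_j)\le P(F-\phi,\mu)+(1-\|\mu\|)s.$$
Since $\int\phi\,d\mu_j\to\int\phi\,d\mu$, we may delete $\phi$ from both sides. Now take the infimum over $s$ and $\phi$.
\end{proof}

Together with Lemma \ref{lem:cat0}, this proves Theorem \ref{thm:general}(a).

\section{Pressure at infinity in rank one}\label{sec:infinity}

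Let $X$, $\Gamma$ and $F$ be as in Theorem \ref{thm:main}(b). For $L\ge0$ let
$$\phi_L=\min\{1,\max\{0,L+1-\varrho\}\}.$$
This function has compact support, equals $1$ on $K(L)$, and increases with $L$.

\begin{lemma}\label{lem:bump}
We have $P_\infty(F)=\inf_{k\in\N}P(F-k\phi_k)$. If this number is finite, there are probability measures $\nu_k\in\M_F$ with $\nu_k\to0$ vaguely and $P(F,\nu_k)\to P_\infty(F)$.
\end{lemma}
\begin{proof}
Call the infimum $Q$. If $\nu_j\to0$ then $\int\phi_k\,d\nu_j\to0$ for every $k$, so $P_\infty(F)\le Q$. Suppose that $Q>-\infty$, and choose probability measures $\nu_k\in\M_F$ with $P(F-k\phi_k,\nu_k)\ge Q-1/k$. Then $k\int\phi_k\,d\nu_k\le P(F)-Q+1$, so $\nu_k\to0$. Also $P(F,\nu_k)\ge Q-1/k$, and both claims follow.
\end{proof}

We next turn orbit segments into invariant measures by a ping-pong construction. Correcting the ends of a group element by finitely many fixed elements is a familiar device; see \cite[Lemma 2.6]{PS} and \cite{Yan}. A construction of this type, for $F=0$ on rank one manifolds, appears in \cite{LL}. Because of flat strips, the new orbits follow the given segments only within a bounded distance. This explains the two different cut-off functions in the statement.

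\begin{proposition}\label{prop:glue}
For every $R>0$ there is $R'>0$ such that, for all $k\in\N$,
$$\delta_{K(R)}(F-k\phi_{k+2R'})\le P(F-k\phi_k).$$
\end{proposition}
\begin{proof}
Let $\sigma$ be the axis in the definition of rank one. We choose the base point $o=\sigma(0)$ once and for all, and take $D$ and $U^\pm$ from Theorem \ref{thm:ballmann}.

\smallskip\noindent
\underline{Step 1: correcting the ends.} The sets
$$U^\pm(u,\theta)=\{x\in\overline X:\ d(o,x)>u,\ d(x_u,\sigma(\pm u))<\theta\},$$
where $x_u$ is the point of $[o,x]$ at distance $u$ from $o$, form bases of open neighbourhoods of $\sigma(\pm\infty)$ \cite[Chapter II.8]{BH}. Choose $u,\theta$ with $U^\pm(u,2\theta)\subset U^\pm$, and put $V^\pm=U^\pm(u,\theta)$. By convexity, the following holds for every $C>0$:
\begin{equation}\label{eq:shadow}
\text{if $x\in V^\pm\cap X$ is far enough from $o$ and $[o,z]$ meets $B(x,C)$, then $z\in U^\pm$.}
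\end{equation}
By Theorem \ref{thm:ballmann}(2), and because $\Gamma$ fixes neither endpoint of $\sigma$, every $\Gamma$-orbit in $\overline X$ meets both $V^+$ and $V^-$. By compactness there is a finite set $\cS\subset\Gamma$ such that $\cS x$ meets both $V^+$ and $V^-$ for every $x\in\overline X$. Put
$$C_0=\max_{\alpha\in\cS}d(o,\alpha o),\qquad C_1=2R+2C_0+2D,\qquad R'=C_1+D.$$
Write $G=F-k\phi_k$ and $G'=F-k\phi_{k+2R'}$. Note that $P(G)$ is finite, since $P(F)<\infty$ and $\sigma$ projects to a periodic orbit.

Fix $\eps,\eta>0$. Let $n$ be large and let $E\subset K(R)_n$ be a nonempty $\eps$-separated set. No constant below depends on $n$ or $E$. Each $y\in E$ has a lift which is in $B(o,R)$ at time $0$ and in $B(\gamma o,R)$ at time $n$, for some $\gamma\in\Gamma$. Choose $\alpha,\beta\in\cS$ with $\alpha\gamma o\in V^+$ and $\beta\gamma^{-1}o\in V^-$. Put $b_y=\alpha\gamma\beta^{-1}$, and let $c_y$ be the image of the lift under $\alpha$. Then
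\begin{equation}\label{eq:ends}
c_y(0)\in B(o,R+C_0),\qquad c_y(n)\in B(b_yo,R+C_0),
\end{equation}
so $|d(o,b_yo)-n|\le C_1-2D$. The point $b_y^{\pm1}o$ is within $C_0$ of a point of $V^\pm$. For large $n$, \eqref{eq:shadow} therefore gives:
\begin{equation}\label{eq:shadow2}
\text{if $[o,z]$ meets $B(b_y^{\pm1}o,D)$, then $z\in U^\pm$.}
\end{equation}

By \eqref{eq:convex} and \eqref{eq:ends}, the fibres of $y\mapsto b_y$ have bounded cardinality. Join two distinct points $y,y'\in E$ by an edge if $d(b_yo,b_{y'}o)\le2R'$ or $d(b_y^{-1}o,b_{y'}^{-1}o)\le2R'$. Since $\Gamma$ is discrete, this graph has bounded degree, so it has a proper colouring with a bounded number $J$ of colours. Hence there is $E'\subset E$, containing no edge, such that
\begin{equation}\label{eq:colour}
Z':=\sum_{y\in E'}e^{S_nG'(y)}\ge\frac1J\sum_{y\in E}e^{S_nG'(y)}.
\end{equation}

\smallskip\noindent
\underline{Step 2: concatenation.} For $\mathbf y=(y_l)\in(E')^\Z$ define $\pi_l\in\Gamma$, $l\in\Z$, by $\pi_0=1$ and $\pi_{l+1}=\pi_lb_{y_l}$. Let $p_l=\pi_lo$. We claim that $[p_i,p_j]$ meets $B(p_l,D)$ whenever $i\le l\le j$. We argue by induction on $j-i$, and may assume that $i<l<j$. By induction $[p_l,p_j]$ meets $B(p_{l+1},D)$ and $[p_l,p_i]$ meets $B(p_{l-1},D)$. By \eqref{eq:shadow2}, $\pi_l^{-1}p_j\in U^+$ and $\pi_l^{-1}p_i\in U^-$. The claim follows from Theorem \ref{thm:ballmann}(1).

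The claim with $l=j-1$ gives, inductively, $d(p_i,p_j)\ge(j-i)(n-C_1)$. So a subsequence of the segments $[p_{-j},p_j]$ converges to a line $c$ which meets every $B(p_l,D)$. For any such line, let $c(\tau_l)$ be its point closest to $p_l$. For large $n$,
$$n-C_1\le|\tau_{l+1}-\tau_l|\le n+C_1<2(n-C_1)-2D\le|\tau_{l+1}-\tau_{l-1}|,$$
so $(\tau_l)$ is monotone. Let $\Omega$ be the set of all pairs $(\mathbf y,c)$ such that $c$ meets every $B(p_l,D)$, the sequence $(\tau_l)$ increases, and $\tau_0=0$. It is compact and projects onto $(E')^\Z$. The function $\tau_1$ is continuous on $\Omega$, and
$$\Theta(\mathbf y,c)=\big((y_{l+1})_l,\ b_{y_0}^{-1}g_{\tau_1}c\big)$$
is a homeomorphism of $\Omega$ which covers the shift. The map $\Phi(\mathbf y,c,t)=\Gamma g_tc$, for $0\le t<\tau_1$, intertwines the suspension flow of $\Theta$ under the roof $\tau_1$ with the geodesic flow on $Y$.

The map $\Phi$ is finite-to-one. Indeed, suppose that $\gamma g_tc=c^*$ for a given line $c^*$. Then $d(\gamma o,c^*(0))\le n+R'$, which leaves finitely many $\gamma$. Each of them determines $c$ and $t$, since $c(0)$ is the point of $\gamma^{-1}c^*$ closest to $o$. Finally, $c$ determines $\mathbf y$. If $\pi_l$ is known, then so is $\tau_l$, and $p_{l\pm1}\in B(c(\tau_l\pm n),R')$. As $E'$ contains no edge, this determines $y_l$ and $y_{l-1}$.

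\smallskip\noindent
\underline{Step 3: the measure.} Let $(\mathbf y,c)\in\Omega$ and $y=y_0$. Both $c$ and $c_y$ are in $B(o,R')$ at time $0$ and in $B(b_yo,R')$ at time $n$. By convexity they stay within $2R'$ of each other on $[0,n]$, so $\phi_k(g_tc)\le\phi_{k+2R'}(g_tc_y)$ there. For $t$ between $n$ and $\tau_1$, the line $g_tc$ projects into $K(R')$, where $G$ is bounded. Since $F$ is tempered, there is a constant $C_2$ such that
\begin{equation}\label{eq:weights}
S_{\tau_1}G(c)\ge S_nG'(y)-\eta n-C_2.
\end{equation}

Consider the Bernoulli measure on $(E')^\Z$ with weights $w_y=e^{S_nG'(y)}/Z'$. By compactness it lifts to a $\Theta$-invariant probability measure on $\Omega$, whose entropy is at least $-\sum w_y\log w_y$. Let $\bar\tau\in[n-C_1,n+C_1]$ be the mean of $\tau_1$, and let $\nu$ be the image under $\Phi$ of the normalized suspension measure. It is a compactly supported invariant probability measure. Finite-to-one factor maps preserve entropy, so Abramov's formula and \eqref{eq:weights} give
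$$\bar\tau P(G,\nu)\ge\sum_{y\in E'}w_y\big(S_nG'(y)-\log w_y\big)-\eta n-C_2=\log Z'-\eta n-C_2.$$
With \eqref{eq:colour} we obtain
$$\log Z_n(G',K(R),\eps)\le nP(G)+C_1|P(G)|+\eta n+C_2+\log J.$$
Divide by $n$, let $n\to\infty$, and then let $\eta,\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $k\in\N$ and a real $s>P(F-k\phi_k)$. Let $R$ satisfy $\mu\{\varrho=R\}=0$, take $R'$ from Proposition \ref{prop:glue}, and put $G'=F-k\phi_{k+2R'}$. Then $\delta_{K(R)}(G')<s$. Also $P(G')<s$, because $G'\le F-k\phi_k$. Apply Proposition \ref{prop:main} to $G'$ and $K(R)$. Since $F-G'$ has compact support and $G'\ge F-k$, we get
$$\limsup_{j\to\infty}P(F,\mu_j)\le P(F,\mu)+(1-\|\mu\|)s+\omega_\mu\big(F-k-s,\,2\mu(Y\setminus K(R))\big).$$
The last term tends to $0$ as $R\to\infty$. Taking the infimum over $s$ and $k$, we obtain \eqref{eq:main} from Lemma \ref{lem:bump}.

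If $P_\infty(F)>-\infty$, take $(\nu_j)$ as in Lemma \ref{lem:bump}. Since entropy is additive, the measures $\mu_j=\mu+(1-\|\mu\|)\nu_j$ give equality.
\end{proof}

We turn to a geometrically finite manifold $M=\Gamma\backslash X$ as in Corollary \ref{cor:cusps}. Let $\mathcal C$ be the convex hull of the limit set, and take $o\in\mathcal C$. By \cite{Bow} there are horoballs $H_i$, with stabilizers $\cP_i$, which have the following properties. Their distinct $\Gamma$-translates have disjoint $1$-neighbourhoods, none containing $o$. The group $\Gamma$ acts cocompactly on the complement in $\mathcal C$ of the interiors of these translates. The group $\cP_i$ acts cocompactly on $\mathcal C\cap\partial H_i$.

Put $\psi_i(c)=\max\{0,1-d(c(0),\Gamma H_i)\}$. The \emph{mass lost through the $i$-th cusp} is
$$m_i=\lim_{j\to\infty}\int\psi_i\,d\mu_j-\int\psi_i\,d\mu.$$
These limits always exist along a subsequence. They add up to $1-\|\mu\|$, since the restriction of $1-\sum_i\psi_i$ to the nonwandering set has compact support.

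\begin{proof}[Proof of Corollary \ref{cor:cusps}]
Let $F=-\sum_i\delta_{\cP_i}\psi_i$, so that $\int F\,d\mu_j\to\int F\,d\mu-\sum_im_i\delta_{\cP_i}$. By Theorem \ref{thm:abstract}, it suffices to find for each $\eta>0$ a compactly supported $\phi$ with $\delta(F-\phi)\le2\eta$.

Fix $T>0$. Call the intersection of $[o,\gamma o]$ with a translate of some $H_i$ a \emph{long crossing} if it has length at least $T$. Outside its long crossings, $[o,\gamma o]$ projects into a compact subset of $M$ which does not depend on $\gamma$. Let $\phi\ge0$ be a compactly supported continuous potential equal to $\delta_\Gamma+1$ over this set, where $\delta_\Gamma<\infty$ is the critical exponent of $\Gamma$. Put $G=F-\phi$.

There is $\Delta$, independent of $T$, such that both ends of a crossing of $\alpha H_i$ are within $\Delta$ of $\alpha\cP_io$. So if $[o,\gamma o]$ has $k$ long crossings, we can write $\gamma=w_0p_1w_1\cdots p_kw_k$, where $p_l\in\cP_i$ if the $l$-th long crossing is in the $i$-th cusp. Each factor moves $o$ by the length of the corresponding piece of $[o,\gamma o]$, up to an error of $2\Delta$. We have $G\le-\delta_{\cP_i}$ on a long crossing of the $i$-th cusp, and $G\le-\delta_\Gamma-1$ on the other pieces. Hence
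$$\sum_{\gamma\in\Gamma}\exp\int_o^{\gamma o}(G-\eta)\le\sum_{k\ge0}W^{k+1}Q_T^k,$$
where
$$W=\sum_{w\in\Gamma}e^{-(\delta_\Gamma+1)(d(o,wo)-2\Delta)},\qquad Q_T=\sum_{i=1}^q\sum_{\substack{p\in\cP_i\\ d(o,po)\ge T-2\Delta}}e^{-(\delta_{\cP_i}+\eta)(d(o,po)-2\Delta)}.$$
Here $W<\infty$, and $Q_T\to0$ as $T\to\infty$. Choose $T$ with $WQ_T<1$, so that the series converges.

Let $E\subset K(R)_n$ be $\eps$-separated. Each $y\in E$ has a lift going from $B(o,R)$ to some $B(\gamma_yo,R)$ in time $n$. The fibres of $y\mapsto\gamma_y$ have bounded cardinality by \eqref{eq:convex}, and $|d(o,\gamma_yo)-n|\le2R$. As $G$ is bounded and uniformly continuous, Lemma \ref{lem:tempered} gives
$$S_nG(y)\le\int_o^{\gamma_yo}(G-\eta)+2\eta n+C$$
with $C$ independent of $n$ and $y$. Thus $Z_n(G,K(R),\eps)=O(e^{2\eta n})$, and $\delta(G)\le2\eta$.
\end{proof}

\section{Escape of mass for smooth flows}\label{sec:smooth}

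Let $Y$ be a complete connected Riemannian manifold of dimension $q$ with $C^\infty$-bounded curvature, and let $(g_t)$ be the flow of a $C^\infty$-bounded vector field $V$. With $L=\sup\|\nabla V\|$ we have $\|dg_t\|\le e^{L|t|}$. By the variational equations and Gronwall's lemma, for fixed $t$ every covariant derivative of $dg_t$ is bounded.

There is $r_0>0$ such that every $\exp_y$ is a local diffeomorphism, with differential of norm at most $2$, on the ball of radius $2r_0$ in $T_yY$. Moreover, the coefficients of the pulled back metric and of its inverse have bounded derivatives of each order on this ball, uniformly in $y$ \cite{Eic}. We do not need $\exp_y$ to be injective.

Define
$$d_n(y,y')=\inf_H\ \sup_{0\le t\le n}\mathrm{length}\,H(t,\cdot),$$
where $H:[0,n]\times[0,1]\to Y$ is continuous and each $H(t,\cdot)$ is a piecewise $C^1$ path from $g_ty$ to $g_ty'$. This is a distance, and $d\le d_n\le e^{Ln}d$.

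A \emph{lift of $y'$ along $y$} is a continuous family $w_t\in T_{g_ty}Y$, defined on an interval, with $|w_t|<r_0$ and $\exp w_t=g_ty'$. The map $(t,w)\mapsto(t,\exp_{g_ty}w)$ is a local diffeomorphism, so two lifts which agree at one time coincide. By the Gauss lemma, a path of length $l<r_0$ starting at $x$ lifts through $\exp_x$ to a path starting at $0$ and contained in the closed ball of radius $l$. A continuous family of such paths lifts continuously. It follows that, for $\eps\le r_0$,
\begin{equation}\label{eq:lift}
d_n(y,y')<\eps\iff\text{$y'$ has a lift along $y$ on $[0,n]$ with $|w_t|<\eps$ for all $t$.}
\end{equation}
For the implication from right to left, take $H(t,s)=\exp(sw_t)$.

Let $B_a$ be the closed ball of radius $a$ about $0$ in $\R^q$. We use Yomdin's reparametrization lemma \cite{Yom}, with the bound given in \cite[Section 3]{Gro}.

\begin{theorem}[Yomdin, Gromov]\label{thm:yomdin}
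For all $q,r\in\N$ there is $c(q,r)\ge1$ with this property. Let $f:B_2\to\R^q$ and $\sigma:[0,1]^q\to B_2$ be $C^r$ maps whose derivatives of orders $1,\dots,r$ are bounded by $\Lambda\ge1$ and by $1$ respectively. Then $(f\circ\sigma)^{-1}(B_1)$ is covered by the images of at most $c(q,r)\Lambda^{q/r}$ $C^r$ maps $\psi:[0,1]^q\to[0,1]^q$ such that $\|d\psi\|\le1$, the map $f\circ\sigma\circ\psi$ takes values in $B_2$, and its derivatives of orders $1,\dots,r$ are bounded by $1$.
\end{theorem}

\begin{lemma}\label{lem:smooth}
The sequence $(d_n)$ is tame.
\end{lemma}
\begin{proof}
Let $2\eps_K$ be smaller than $r_0$ and than the injectivity radius at every point of $K$. Let $y,y'$ belong to the set in (T1). By \eqref{eq:lift}, $y'$ has a lift along $y$ of norm less than $2\eps$ on each $[t_{i-1},t_i]$. Consecutive lifts agree at $t_i$, because $g_{t_i}y\in K$. So $d_n(y,y')<2\eps$, and (T1) holds with $C_K=1$.

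For (T2) we iterate Theorem \ref{thm:yomdin}, as Buzzi \cite{Buz} does in the compact case. Given $\eta$, choose $r$ with $qL/r<\eta$. Then choose $m\in\N$ such that $\Lambda=2e^{Lm}$ satisfies $c(q,r)\Lambda^{q/r}\le e^{\eta m}$.

Let $x\in Y$ and let $w\in T_xY$ satisfy $|w|<r_0e^{-Lm}$. By lifting the paths $s\mapsto g_t\exp_x(sw)$ we obtain a lift of $\exp_xw$ along $x$ on $[0,m]$ which starts at $w$. Call its final value $f_x(w)$. Then
$$\exp_{g_mx}\circ f_x=g_m\circ\exp_x,\qquad f_x(0)=0,\qquad\|df_x(0)\|\le e^{Lm},$$
and the derivatives of $f_x$ of each order are bounded uniformly in $x$. Identify the tangent spaces isometrically with $\R^q$. For small enough $\eps$, independent of $x$, the map $\hat f_x(w)=f_x(3\eps w)/(3\eps)$ is defined on $B_2$, and its derivatives of orders $1,\dots,r$ are bounded by $\Lambda$.

Let $A$ have $d_n$-diameter at most $2\eps$, let $y\in A$, and put $k=\lfloor n/m\rfloor$. Write $f^{(0)}=\mathrm{id}$ and $f^{(i+1)}=\hat f_{g_{im}y}\circ f^{(i)}$. By \eqref{eq:lift} and the uniqueness of lifts, $A\subset\exp_y(3\eps A')$, where
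$$A'=\{w:\ f^{(i)}(w)\in B_1\text{ for }0\le i\le k\}.$$
Cover $B_1$ by a number $C(q)$ of small cubes contained in $B_2$, and apply Theorem \ref{thm:yomdin} $k$ times. We cover $A'$ by the images of at most $C(q)e^{\eta n}$ maps $\Psi:[0,1]^q\to B_2$ such that each $f^{(i)}\circ\Psi$, $0\le i\le k$, is $1$-Lipschitz with values in $B_2$.

Given $\rho$, divide $[0,1]^q$ into subcubes $Q$ of diameter at most $\rho e^{-Lm}/(6\eps)$. Their number does not depend on $n$ or $A$. Each set $W=\exp_y(3\eps\Psi(Q))$ satisfies $\diam g_{im}W\le\rho e^{-Lm}$ for $0\le i\le k$. Hence $\diam g_tW\le\rho$ for $0\le t\le n$.
\end{proof}

\begin{lemma}\label{lem:volume}
Let $\lambda\ge0$ be a uniformly continuous function on $Y$ such that $\|dg_t(y)\|\le e^{S_t\lambda(y)}$ for all $y\in Y$ and $t\ge0$. Then $\delta(-q\lambda)\le0$.
\end{lemma}
\begin{proof}
Let $\eta>0$, and let $\eps<1$ be so small that $\lambda$ varies by at most $\eta$ between points at distance at most $\eps$. Put $\rho_y=\frac\eps4e^{-S_n\lambda(y)-\eta n}$, and consider a path from $y$ of length at most $\rho_y$. As long as its images under the flow have length at most $\eps$, its image at time $t\le n$ has length at most $\rho_ye^{S_t\lambda(y)+\eta t}\le\eps/4$. By continuity this holds up to time $n$. So $d_n(y,\cdot)\le\eps/4$ on $B(y,\rho_y)$.

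If $E\subset K_n$ is $\eps$-separated, the balls $B(y,\rho_y)$, $y\in E$, are therefore disjoint. They lie in the $1$-neighbourhood of $K$ and have volume at least $c\rho_y^q$, with $c>0$ depending only on $K$. Hence $Z_n(-q\lambda,K,\eps)=O(e^{q\eta n})$ for all small $\eps$, and $\delta_K(-q\lambda)\le q\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(b)]
Combine Lemma \ref{lem:smooth} and Theorem \ref{thm:abstract}. Lemma \ref{lem:volume} with $\lambda=L$ gives $\delta(F)\le qL+\sup F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:curv}]
Let $\kappa>\kappa_\infty$. Identify tangent vectors to $Y=T^1M$ with Jacobi fields, and give $Y$ the metric $\kappa^2|J|^2+|J'|^2$. This is the Sasaki metric of a rescaling of $M$. Its curvature, the geodesic vector field and all their covariant derivatives are given by universal polynomials in the curvature of $M$ and its covariant derivatives. So Theorem \ref{thm:general}(b) applies.

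Let $b(x)=\max|\mathrm{sec}_x|$. The Jacobi equation gives
$$\frac d{dt}\big(\kappa^2|J|^2+|J'|^2\big)\le2(\kappa^2+b)|J||J'|\le\frac{\kappa^2+b}{\kappa}\big(\kappa^2|J|^2+|J'|^2\big).$$
Since $b\le\kappa^2$ outside a compact set, Lemma \ref{lem:volume} applies with $\lambda=\kappa+\phi$ for some compactly supported $\phi\ge0$. Thus $\delta_\infty(0)\le\delta(-q\phi)\le q\kappa$, where $q=2\dim M-1$. This proves the inequality with $\kappa$ in place of $\kappa_\infty$, and we let $\kappa\to\kappa_\infty$. The existence of a measure of maximal entropy follows from Corollary \ref{cor:eq} below.
\end{proof}

\section{Final remarks}\label{sec:final}

As in \cite{RV}, a gap between the pressure and the pressure at infinity produces equilibrium measures. In contrast with \cite{CTW}, we need no expansivity, specification or Bowen property, but we say nothing about uniqueness.

\begin{corollary}\label{cor:eq}
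Let $F$ be bounded below. Assume either the hypotheses of Theorem \ref{thm:main} and $P_\infty(F)<P(F)$, or those of Theorem \ref{thm:general} and $\delta_\infty(F)<P(F)$. If $\mu_j$ are invariant probability measures with $P(F,\mu_j)\to P(F)$, then every vague limit point $\mu$ of $(\mu_j)$ is a probability measure with $P(F,\mu)=P(F)$.
\end{corollary}
\begin{proof}
For some real $s<P(F)$ we have
$$P(F)\le P(F,\mu)+(1-\|\mu\|)s\le\|\mu\|P(F)+(1-\|\mu\|)s.$$
This forces $\|\mu\|=1$, and then $P(F,\mu)=P(F)$.
\end{proof}

The assumption $P(F)<\infty$ in Theorem \ref{thm:main} is necessary. Otherwise there are probability measures $\nu_j\in\M_F$ with $P(F,\nu_j)\ge j^2$. If $\mu$ is a periodic probability measure, then $(1-1/j)\mu+\nu_j/j$ converges to $\mu$ while its pressure tends to infinity.

Some regularity of $F$ at infinity is also necessary. The pressure at infinity is defined in \cite{V2} for all bounded continuous potentials, and in that class the inequality is false.

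\begin{proposition}
On every noncompact complete hyperbolic surface of finite area there is a bounded continuous potential for which \eqref{eq:main} fails.
\end{proposition}
\begin{proof}
Let $\mu$ be the invariant measure of mass $1/2$ on some periodic orbit. The zero measure is a vague limit of invariant probability measures \cite[Theorem 1.3]{RV}, and periodic measures are dense among invariant probability measures \cite{CS}. So there are periodic orbits $O_j$ whose probability measures $\mu_j$ converge vaguely to $\mu$.

Let $\chi\ge0$ be continuous, compactly supported, and equal to $1$ on $\supp\mu$. We may assume that $\int\chi\,d\mu_j>1/4$ for all $j$. The open set
$$U=\{y:\ S_t\chi(y)>t/4\text{ for some }t>0\}$$
then contains every $O_j$. By the maximal ergodic inequality, $\nu(U)\le4\int\chi\,d\nu$ for every invariant probability measure $\nu$.

Choose $R_j>\max_{\supp\mu}\varrho$ tending to infinity so slowly that $\mu_j\{\varrho\ge R_j\}\to1/2$. The set $B=\bigcup_j(O_j\cap\{\varrho\ge R_j\})$ is a locally finite union of compact sets, so it is closed. It is contained in the open set $U\setminus\supp\mu$. Take a continuous $F$ with values in $[0,2]$, equal to $2$ on $B$ and to $0$ outside $U\setminus\supp\mu$.

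If $\nu_j\to0$, then $\int F\,d\nu_j\le8\int\chi\,d\nu_j\to0$. Hence $P_\infty(F)\le P(0)=1$. Since $P(F,\mu)=0$, the right side of \eqref{eq:main} is at most $1/2$. The left side is at least $\limsup_j2\mu_j(B)\ge1$.
\end{proof}

Theorem \ref{thm:general} does apply to this potential, so $\delta_\infty(F)>P_\infty(F)$ in this example. Thus the constant in Theorem \ref{thm:general} cannot in general be replaced by $P_\infty(F)$. We do not claim that $\delta_\infty(F)$ is always the best constant there, or that the factor $2\dim M-1$ in Corollary \ref{cor:curv} is optimal.

\end{document}
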